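\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}

\title{Mixing of the Particle Gibbs sampler at near-linear cost\\ on non-compact state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The particle Gibbs sampler with backward or ancestor sampling is known to mix in $O(\ln T)$ iterations on $T$ observations, but only under a strong mixing assumption that excludes linear Gaussian and stochastic volatility models. We prove a total variation bound that needs only a geometric drift condition and a growth condition on the log transition density. The likelihood can be any positive density. For typical data, the sampler started from a particle filter mixes in $O(\ln T)$ iterations once the number of particles at each time exceeds, by a polylogarithmic factor, the number needed for importance sampling of the smoothing marginals at that time. For stochastic volatility and for nonlinear models with additive noise this gives a total cost $T(\ln T)^{O(1)}$, in place of $T^{2+\varepsilon}$. In the stochastic volatility model both the initialization and the time-varying number of particles are necessary: \emph{(i)} from the worst initial trajectory the same sampler needs at least $T^{1-o(1)}$ iterations, and \emph{(ii)} with a number of particles that is constant in time the cost is at least $T^{1+c}$ for some $c>0$.

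\medskip\noindent\textit{Keywords:} Particle Gibbs, Backward sampling, Conditional sequential Monte Carlo, Mixing time, Non-compact state space models
\end{abstract}

\section{Introduction}
In a hidden Markov model, inference about the latent states $X_{0:T}$ goes through their law given the observations $Y_{0:T}$, the \emph{joint smoothing distribution} (JSD). This law is rarely available in closed form. The particle Gibbs (PG) sampler of \citet{ADH} is a Markov kernel that leaves it invariant. It runs a particle filter in which one particle is forced to follow the current trajectory, and then selects a new trajectory among the particles. The selection is usually made by backward sampling \citep{Wh10} or by ancestor sampling \citep{LJS}. For the models considered here the two give the same kernel.

The basic question is how much computation the sampler needs as $T$ grows. \citet{CS} proved that it is uniformly ergodic, and \citet{LDM} and \citet{ALV} made the rate explicit. Under strong mixing, a number of particles proportional to $T$ keeps the rate away from zero, at a cost of order $T^2$. \citet{LDM} also went beyond strong mixing. For two standard models on the real line, including stochastic volatility, they showed that $T^{1+\varepsilon}$ particles suffice for typical data. The cost is then $T^{2+\varepsilon}$.

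Later work explained why one can do much better. \citet{SLM} analysed blocked samplers, and \citet{LSV} showed that backward sampling remains effective with a fixed number of particles. \citet{KLSV} proved that it mixes in $O(\ln T)$ iterations, so that the cost is $O(T\ln T)$. These results rest on uniform two-sided bounds on the transition kernel and on the likelihood, which essentially confine the state to a compact set. On non-compact spaces there is a stability theory for the particle filter itself \citep{Wh13,DMO,DG}. We know of no total variation bound for the PG sampler on such spaces with a cost below $T^2$.

We prove such a bound in this paper. The sampler uses $N_t$ particles at time $t$ and is started from the output of an ordinary particle filter. Theorem~\ref{thm:hmm} shows that, for a geometrically ergodic signal with a well-behaved transition density, the only real requirement on $N_t$ concerns the single state $X_t$: up to a polylogarithmic factor, $N_t$ must exceed the ratio of its smoothing densities to its predictive density, outside a set of small mass. For both models of \citet{LDM} the total cost is then $T(\ln T)^{O(1)}$, and suitable numbers $N_t$ can be computed from the data at a cost of the same form. With $N_t$ constant in time, the cost is governed by a R\'enyi information between a state and the later observations. It is below $T^2$ for every stable scalar linear Gaussian model.

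The result cannot take the form of a uniform ergodicity bound. Theorem~\ref{thm:lower} shows that in the stochastic volatility model, backward sampling sticks to a trajectory lying in the tails for $T^{1-o(1)}$ iterations. So the worst-case bound of \citet{KLSV} fails without strong mixing. The same theorem shows that $N_t$ must vary with $t$ for the cost to be near-linear. Time-varying particle numbers have been used for particle filters by \citet{LW}, and the automatic choice of the number of particles in backward sampling is studied by \citet{LV}.

Our proof does not couple two particle systems, as \citet{KLSV} do. It applies the minorization of \citet{LDM} and \citet{ALV} on short windows, and shows that this contracts a local measure of the distance to the JSD. Forgetting is obtained from two independent copies of a path, an idea used for filter stability by \citet{KV} and \citet{DFMP}. A separate domination argument shows that the chain does not visit the trajectories to which it would stick.

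Sections~\ref{sec:not} and~\ref{sec:pg} introduce the notation and the sampler. The results are stated in Section~\ref{sec:main} and applied to examples in Section~\ref{sec:ex}. Sections~\ref{sec:p1}--\ref{sec:p3} contain the proofs.

\section{Notations and problem statement}\label{sec:not}
Let $\mathsf X$ be a standard Borel space with a $\sigma$-finite measure $\lambda$. We identify densities with measures, and write $\|\cdot\|$ for the total variation distance, with values in $[0,1]$. Intervals of times are intervals of integers.

Let $m_0$ be a probability density, let $m_t(x,x')>0$, $t\ge1$, be transition densities with kernels $M_t$, and let $G_t>0$ be functions on $\mathsf X$. We use the convention $m_0(x_{-1},x_0)=m_0(x_0)$. For $0\le u\le T$, define the probability measures
\[
\phi_u(\dd x_{0:u})\propto\prod_{t=0}^u m_t(x_{t-1},x_t)G_t(x_t)\lambda(\dd x_t),
\]
whose normalizing constants are assumed finite. The target is $\pi=\phi_T$. In a hidden Markov model with initial density $\mu$, transition density $m$ and observation density $g$, we take $m_0=\mu$, $m_t=m$ and $G_t=g(\cdot,Y_t)$. Then $\pi$ is the JSD.

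Let $\phi_{u,t}$ be the marginal of $\phi_u$ at time $t$. The predictive densities are $\eta_0=m_0$ and $\eta_t=\phi_{t-1,t-1}M_t$. Rescaling $G_t$ changes neither the target nor the sampler, so we assume $\eta_t(G_t)=1$. Put $Q_tf=G_t\,M_{t+1}f$ and $Q_{s,t}=Q_s\cdots Q_{t-1}$, with $Q_{t,t}$ the identity. Then $\eta_sQ_{s,t}=\eta_t$. Define
\[
h_{t,u}=Q_{t,u}G_u\quad(t\le u\le T),\qquad h_{t,t-1}=1,\qquad H_t=\max_{t\le u\le T}h_{t,u},\qquad B_t=\sup_xH_t(x).
\]
We have $h_{t,u}=Q_th_{t+1,u}$ and $\phi_{u,t}=h_{t,u}\eta_t$. Thus $h_{t,u}$ is the importance weight of a smoothing marginal with respect to the predictive law. The constant $B_t$ is at most the constant $B_{t,T}$ of \citet{LDM} for the bootstrap proposal.

\section{The particle Gibbs sampler with backward sampling}\label{sec:pg}
An \emph{allocation} is a sequence of integers $N_0,\dots,N_T\ge2$. We write $n=\sum_tN_t$. One iteration, started from a \emph{reference} trajectory $x_{0:T}$, has two passes and costs $O(n)$ operations.

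The \emph{forward pass} generates vectors $\xi_t=(\xi_t^1,\dots,\xi_t^{N_t})$ for $t=0,\dots,T$. The point $x_t$ is put at a uniformly chosen position. The other particles, called \emph{fresh}, are drawn independently from the density $\zeta_t$, where
\[
\zeta_0=m_0,\qquad \zeta_{t+1}=\sum_iW_t^i\,m_{t+1}(\xi_t^i,\cdot),\qquad W_t^i=\frac{G_t(\xi_t^i)}{N_t\hat z_t},\qquad \hat z_t=\hat\eta_t(G_t),
\]
and $\hat\eta_t$ is the empirical measure of $\xi_t$.

The \emph{backward pass} sets $Z_T=\xi_T^i$ with probability $W_T^i$. For $t=T-1,\dots,0$, it sets $Z_t=\xi_t^i$ with probability proportional to $W_t^im_{t+1}(\xi_t^i,Z_{t+1})$. The indices $i_{0:T}$ are therefore selected with probability
\begin{equation}\label{eq:bs}
\prod_{t=0}^T\frac{G_t(\xi_t^{i_t})\,m_t(\xi_{t-1}^{i_{t-1}},\xi_t^{i_t})}{N_t\hat z_t\,\zeta_t(\xi_t^{i_t})},
\end{equation}
where $m_0/\zeta_0=1$. We write $P(x_{0:T},\cdot)$ for the law of $Z_{0:T}$.

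The chain is initialized by running the same two passes without a reference, all $N_t$ particles being fresh. Let $\nu_0$ be the law of the resulting trajectory, and let $\nu_k=\nu_0P^k$. A draw from $\nu_k$ costs $O((k+1)n)$ operations.

The next lemma is a form of the extended-target identity of \citet{ADH}; see also \citet{CS}. Put $\hat\lambda_s=\sum_i(G_s/\zeta_s)(\xi_s^i)\,\delta_{\xi_s^i}$.

\begin{lemma}\label{lem:gibbs}
Let $0\le a\le t\le T+1$. Suppose that the reference $X$ is random, and that its conditional law given $X_{0:a-1}$ is the same as under $\pi$. Given $X_{0:a-1}$ and $\xi_{0:t-1}$, the law of $X_{a:T}$ is proportional to
\[
\prod_{s=a}^{t-1}m_s(x_{s-1},x_s)\hat\lambda_s(\dd x_s)\prod_{s=t}^Tm_s(x_{s-1},x_s)G_s(x_s)\lambda(\dd x_s),\qquad x_{a-1}=X_{a-1}.
\]
\end{lemma}
\begin{proof}
Given $X$ and $\xi_{0:s-1}$, the position $i$ of the reference and the fresh particles at time $s$ have density $N_s^{-1}\zeta_s(\xi_s^i)^{-1}\prod_j\zeta_s(\xi_s^j)$. The last product is a function of $\xi_{s-1}$ and $\xi_s$ only. The particles before time $a$ depend on $X$ only through $X_{0:a-1}$. Multiply these densities, for $a\le s<t$, by the conditional density of $X_{a:T}$.
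\end{proof}

Take $a=0$ and $t=T+1$, and compare with \eqref{eq:bs}. If $X\sim\pi$, then $X$ and $Z$ have the same law given the particles. Hence $\pi P=\pi$. These facts remain true if the $G_t$ are allowed to vanish.

\section{Main results}\label{sec:main}
We first give a bound for a fixed model. We then verify its conditions for random observations, and finally give lower bounds.

\subsection{A non-asymptotic bound}
Fix an integer $L\ge4$ and a set $C\subset\mathsf X$. A \emph{window} is an interval of $L$ consecutive times. A path is \emph{bad} on a window if more than $L/8$ of its states there lie outside $C$.
\begin{enumerate}[label=(\textsf{D}-\arabic*)]
\item\label{D1} There are $\kappa\in(0,1]$ and $\theta\ge e^{-\kappa^2L/4}$ such that $m_t(x,x')\ge\kappa\, m_t(y,x')$ for all $x,y,x'\in C$ and $t\geq1$, and $\phi_u(\text{bad on }I)\le\theta$ for all $u\le T$ and all windows $I\subset[0,u]$.
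\item\label{D2} There are sets $K_t\subset\mathsf X$ and constants $\Lambda\ge1$, $\Gamma$, $\delta$ such that $m_t(x,x')\le\Lambda\, m_t(y,x')$ for $x,y\in K_{t-1}$ and $x'\in K_t$, and
\[
H_t\le N_t/\Gamma\ \text{ on }K_t,\qquad \sum_{t=0}^T\eta_t\big((H_t+N_t)\one_{K_t^c}\big)\le\delta .
\]
\end{enumerate}

\begin{theorem}\label{thm:det}
There is a universal constant $c$ such that, under \ref{D1} and \ref{D2} with $\Gamma\ge cL^3$, for all $k\ge0$,
\begin{equation}\label{eq:det}
\|\nu_k-\pi\|\le(T+1)\Big(\frac{cL^2}{\Gamma}\Big)^k+(cL)^{k+1}\delta+(\Lambda n)^{c(k+1)}\theta .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:p1}. Its main step is the following. Measure the error of a law at time $t$ by the mean distance between its conditional law of $X_t$ given $X_{0:t-1}$ and that of $\pi$. By forgetting, the error of the output at time $t$ is determined by what the sampler does on $[t,t+L]$. On this interval the sampler satisfies a minorization with constant $1-O(L/\Gamma)$. By forgetting again, its input differs from its invariant law by the errors of the reference on $[t-L,t+L]$. So the largest error is multiplied by $O(L^2/\Gamma)$ at each iteration. The poor constant $\Lambda$ only multiplies $\theta$, which is exponentially small in $L$ in applications.

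\subsection{Drift condition}
Consider now a hidden Markov model $(\mu,m,g)$ with $m>0$ and $g>0$. Let $\PP$ be the law of the states and observations under this model, and write $\ell=\ln T$.
\begin{enumerate}[label=(\textsf{A}-\arabic*),series=hypA]
\item\label{A1} There are $V:\mathsf X\to[e,\infty)$, $\rho\in(0,1)$ and $b_0<\infty$ such that $MV\le\rho V+b_0$ and $\mu(V)<\infty$.
\item\label{A2} There are $c_0<\infty$ and $p\ge1$ such that $|\ln m(x,x')|\le c_0(\ln V(x)+\ln V(x'))^p$ for all $x,x'$.
\end{enumerate}

\begin{theorem}\label{thm:hmm}
Assume \ref{A1} and \ref{A2}, and let $q=6p+7$ and $r>0$. For all large $T$, the following holds for a set of observations of probability at least $1-T^{-r}$. For every allocation with $n\le T^r$, every $\Gamma\ge\ell^q$ and every $k\le\ell$,
\begin{equation}\label{eq:hmm}
\|\nu_k-\pi\|\le(T+1)\Gamma^{-k/3}+\Gamma\ell^{q(k+1)}D+T^{-r},\qquad D=\sum_{t=0}^T\eta_t\big(H_t\one\{H_t>N_t/\Gamma\}\big).
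\end{equation}
\end{theorem}

The allocation may depend on the observations. No upper or lower bound on $g$ is assumed. The quantity $D$ is a tail mass of importance weights, of the kind that determines the sample size in ordinary importance sampling \citep{CD}. It vanishes if $N_t\ge\Gamma B_t$ for all $t$. To bound the cost of this choice we use one more assumption.
\begin{enumerate}[label=(\textsf{A}-\arabic*),resume=hypA]
\item\label{A3} The density $m$ is bounded by a constant $\sigma_+$. There are $s\ge0$ and sets $S_T$ such that $\sum_{t\le T}\PP(Y_t\notin S_T)\to0$ and
$\int_{S_T}\big\{\sup_xg(x,y)+\int g(x,y)\lambda(\dd x)\big\}\dd y=O(\ell^s)$.
\end{enumerate}
Here $\dd y$ is the measure with respect to which $g(x,\cdot)$ is a density.

\begin{corollary}\label{cor:lin}
Assume \ref{A1}--\ref{A3}. Take $N_t=\lceil\ell^qB_t\rceil$ and $k=\lfloor\ell\rfloor$. For every $r>0$, we have $\|\nu_k-\pi\|\le T^{-r}$ with probability tending to one. The total cost is $O_\PP(T\ell^{q+2s+2})$.
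\end{corollary}

The next result concerns a number of particles that is constant in time. It allows unbounded weights.

\begin{corollary}\label{cor:const}
Assume \ref{A1} and \ref{A2}, and that $\sup_T\max_{t\le T}\PE\,\eta_t(h_{t,T}^{1+\alpha})<\infty$ for some $\alpha>0$. Let $\varepsilon>0$ and $N_t=\lceil T^{1/\alpha+\varepsilon}\rceil$. There is an integer $k$, depending only on $\alpha$ and $\varepsilon$, such that $\|\nu_k-\pi\|\to0$ in probability.
\end{corollary}

Theorem~\ref{thm:hmm} and its corollaries are proved in Section~\ref{sec:p2}.

\begin{remark}
Under their moment assumption with exponent $\alpha<1$, \citet[Section~7]{LDM} bound the moments of order $\gamma<\alpha$ of $B_t$ uniformly. This gives $\sum_tB_t=O_\PP(T^{1/\gamma})$. If \ref{A1} and \ref{A2} also hold, the cost is $T^{1/\gamma}$ up to logarithms, against their $T^{1+1/\gamma}$. As in their work, the data need not come from the model used by the sampler. An event whose probability tends to zero keeps this property under any data law whose Kullback--Leibler divergence from the model is bounded in $T$. This covers parameter errors of order $T^{-1/2}$ in regular families on which the assumptions hold uniformly. We have not tried to optimize the exponent $q$, which is large.
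\end{remark}

\subsection{Lower bounds}
The stochastic volatility model is
\begin{equation}\label{eq:sv}
X_{t+1}=aX_t+\sigma W_{t+1},\qquad Y_t=\beta e^{X_t/2}U_t,
\end{equation}
where $|a|<1$, $\sigma,\beta>0$, the $W_t$ and $U_t$ are independent standard normal variables, and $\mu$ is the stationary law. Corollary~\ref{cor:lin} applies to it; see Section~\ref{sec:ex}.

\begin{theorem}\label{thm:lower}
Consider \eqref{eq:sv} with $0<a<1$.
\begin{enumerate}[label=(\roman*)]
\item Let $A>0$ and $R=\ell^{2/3}$. For a set of observations of probability tending to one, the following holds uniformly over allocations with $n\le T\ell^A$ and over $k\le T\exp(-\ell^{3/4})$. After $k$ iterations from the trajectory $(R,\dots,R)$, all states at times $t\le T/2$ still equal $R$ with probability $1-o(1)$. In particular, the worst-case mixing time is at least $T^{1-o(1)}$.
\item Let $\chi=(1-a)/(1+a)$ and $\varepsilon>0$. If $N_t=N$ for all $t$, where $N$ and $k$ are deterministic and $(k+1)N\le T^{\chi-\varepsilon}$, then $\|\nu_k-\pi\|\to1$ in probability.
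\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:p3}. Part (i) covers any fixed number of particles, and also the allocation of Corollary~\ref{cor:lin}. So the same kernel needs $O(\ln T)$ iterations from the particle filter and at least $T^{1-o(1)}$ from its worst starting point.

\section{Examples}\label{sec:ex}
We use the two models of \citet{LDM}. In both, $\lambda$ is Lebesgue measure and $V(x)=e^{1+|x|}$.

\subsection{A nonlinear model with additive noise}
Let $X_{t+1}=f(X_t)+\sigma W_{t+1}$ and $Y_t=\beta X_t+\tau U_t$, with independent standard normal noise, $\sigma,\tau>0$, $\beta\ne0$ and $\mu(V)<\infty$. Assume $|f(x)|\le a|x|+b$ with $a<1$. Then $MV(x)=O(e^{a|x|})$, which gives \ref{A1}. Assumption \ref{A2} holds with $p=2$. Both $\sup_xg(x,y)$ and $\int g(x,y)\dd x$ are constant in $y$, and $Y_t$ has exponential tails uniformly in $t$. So \ref{A3} holds with $S_T=\{|y|\le\ell^2\}$ and $s=2$, and Corollary~\ref{cor:lin} applies.

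Suppose now that $f$ is linear and $\mu$ is Gaussian. Put
\[
\varrho_{t,T}^2=1-\frac{\operatorname{Var}(X_t\mid Y_{0:T})}{\operatorname{Var}(X_t\mid Y_{0:t-1})},\qquad\varrho=\sup_{t\le T<\infty}\varrho_{t,T}.
\]
The denominator is bounded. The numerator is bounded below, as one sees by conditioning on the neighbouring states. Hence $\varrho<1$. Given $Y_{0:t-1}$, the state $X_t$ and its smoothed mean are jointly normal with correlation $\varrho_{t,T}$. If $\varphi$ is their standardized joint density, with marginals $\varphi_1$ and $\varphi_2$, then
$\PE\,\eta_t(h_{t,T}^{1+\alpha})=\iint\varphi^{1+\alpha}(\varphi_1\varphi_2)^{-\alpha}$.
The quadratic form in this Gaussian integral has eigenvalues $(1+\alpha)/(1\pm\varrho_{t,T})-\alpha$. The integral is therefore uniformly bounded if $\alpha\varrho<1$. By Corollary~\ref{cor:const}, $T^{\varrho+\varepsilon}$ particles and a bounded number of iterations suffice. The cost $T^{1+\varrho+\varepsilon}$ is subquadratic for small $\varepsilon$.

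\subsection{The stochastic volatility model}
For \eqref{eq:sv}, \ref{A1} and \ref{A2} hold as above. Both $\sup_xg(x,y)$ and $\int g(x,y)\dd x$ are constant multiples of $1/|y|$, and $\ln|Y_t|$ has exponential tails. So \ref{A3} holds with $S_T=\{y:|\ln|y||\le\ell^2\}$ and $s=2$, and Corollary~\ref{cor:lin} applies.

\subsection{Computing the allocation}
The constants $B_t$ are not explicit in general. They are needed only up to a constant factor, however, and a coarse grid is enough for this. The next result, proved in Section~\ref{sec:p2}, covers \eqref{eq:sv}. It also covers the additive model when $f$ is Lipschitz and $\mu$ is Gaussian.

\begin{proposition}\label{prop:compute}
Assume \ref{A1}--\ref{A3} with $\mathsf X=\mathbb R$ and $\lambda$, $V$ as above. Assume that the Lipschitz constants of $\ln m$ and $\ln\mu$ on balls grow at most polynomially in the radius. Count as one operation an evaluation of $m$, of $\mu$, or of the supremum or integral of $g(\cdot,y)$ over an interval. Then numbers $b_0',\dots,b_T'$ can be computed from $Y_{0:T}$ in $T\ell^{O(1)}$ operations such that Corollary~\ref{cor:lin} holds with $b_t'$ in place of $B_t$.
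\end{proposition}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:p1}
Throughout this section $\Gamma\ge2^{14}L^3$. We assume
\[
\delta\le1/2,\qquad40\Lambda^2\theta\le1,\qquad4(T+1)^2\theta\le1,
\]
since otherwise \eqref{eq:det} is trivial for large $c$. Probabilities refer to the randomness of the sampler.

\subsection{Forgetting and truncation}
\begin{lemma}\label{lem:swap}
Let $I=[a,b]$ be a window. Let $\gamma$ be a probability measure of the form
\[
\gamma(\dd x_I)\propto\alpha(\dd x_a)\,\psi(x_b)\prod_{t=a+1}^bm_t(x_{t-1},x_t)\lambda_t(\dd x_t),
\]
and let $\gamma'$ have the same form, with $\alpha'$, $\psi'$ and the same measures $\lambda_t$. Put $\epsilon=\gamma(\mathrm{bad})+\gamma'(\mathrm{bad})+\theta$. If $\alpha=\alpha'$, the marginals of $\gamma$ and $\gamma'$ at time $a$ are within distance $\epsilon$. If $\psi=\psi'$, the same holds at time $b$.
\end{lemma}
\begin{proof}
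Draw $(x,x')$ from $\gamma\otimes\gamma'$. Put
\[
u_t=m_t(x_{t-1},x_t)m_t(x'_{t-1},x'_t),\qquad s_t=\min\{u_t,\ m_t(x_{t-1},x'_t)m_t(x'_{t-1},x_t)\}.
\]
Given the paths, mark each $t\in[a+1,b]$ independently with probability $s_t/u_t$. In the joint density, $u_t$ is replaced by $s_t$ at marked times and by $u_t-s_t$ at the others. The function $s_t$ is unchanged if the two paths are exchanged at time $t-1$, at time $t$, or at both. The function $u_t$ is unchanged if they are exchanged at both.

If $\alpha=\alpha'$, exchanging the paths strictly before the first marked time therefore preserves the joint law. So $x_a$ and $x'_a$ have the same law on the event that some time is marked. If $\psi=\psi'$, exchange the paths from the last marked time onwards instead.

If neither path is bad, at least $L-1-L/2\ge L/4$ transitions have all four endpoints in $C$. Each is marked with probability at least $\kappa^2$. So no time is marked with probability at most $\gamma(\mathrm{bad})+\gamma'(\mathrm{bad})+e^{-\kappa^2L/4}$.
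\end{proof}

The \emph{truncated model} is obtained by replacing $G_t$ with $G_t\one_{K_t}$ and normalizing again. We mark its quantities with a tilde. Let $p_u=\phi_u(X_t\in K_t\text{ for all }t\le u)$ and $p_{-1}=1$. By \ref{D2}, $p_u\ge1-\delta$. The law $\tilde\phi_u$ is $\phi_u$ conditioned on this event. Hence
\begin{equation}\label{eq:trunc}
\|\tilde\pi-\pi\|\le\delta,\qquad\tilde\phi_u\le2\phi_u,\qquad\tilde\eta_t\le2\eta_t,\qquad\tilde h_{t,u}\le\frac{p_{t-1}}{p_u}h_{t,u}\one_{K_t}\le2h_{t,u}\one_{K_t}.
\end{equation}
Until the end of Lemma~\ref{lem:first} we work in the truncated model and drop the tildes. Thus, for $u\ge t$ and windows $I\subset[0,u]$,
\[
h_{t,u}\le(2N_t/\Gamma)\one_{K_t},\qquad\phi_u(\text{bad on }I)\le2\theta .
\]
Since $\eta_t(h_{t,u})=1$, we have $N_t\ge\Gamma/2$. All references lie in $\prod_tK_t$, so the weights in a pass with a reference never all vanish. The initial pass is stopped if its weights all vanish.

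Call $\zeta$ a \emph{predictor} at time $s\ge1$ if it is a mixture of the densities $m_s(x,\cdot)$, $x\in K_{s-1}$. The only predictor at time $0$ is $m_0$. Both $\eta_s$ and $\zeta_s$ are predictors. Any two predictors at time $s$ agree on $K_s$ up to a factor $\Lambda$. Let $\phi^\zeta_{s:u}$ be the law of the model on $[s,u]$ with initial density $\zeta$. Then $\phi^{\eta_s}_{s:u}$ is a marginal of $\phi_u$, and
\begin{equation}\label{eq:compare}
\Lambda^{-1}\le\zeta(h_{s,u})\le\Lambda,\qquad\Lambda^{-1}\phi^{\eta_s}_{s:u}\le\zeta(h_{s,u})\,\phi^\zeta_{s:u}\le\Lambda\phi^{\eta_s}_{s:u}.
\end{equation}

\begin{lemma}\label{lem:forget}
Let $\zeta$ be a predictor at time $s$, and let $t=s+L$. For $t-1\le u\le T$ and bounded $f\ge0$,
\[
\Big|\frac{\zeta(h_{s,u})}{\zeta(h_{s,t-1})}-1\Big|\le10\Lambda^2\theta,\qquad
\zeta(Q_{s,t}f)\le\zeta(h_{s,t-1})\big(\eta_t(f)+5\Lambda^2\theta\|f\|_\infty\big).
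\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:swap} on $[s,t-1]$ to the marginals of $\phi_u$ and $\phi_{t-1}$, which have the same $\alpha$. This gives $\eta_s(|h_{s,u}-h_{s,t-1}|)\le10\theta$. The first claim follows from $\zeta\le\Lambda\eta_s$ on $K_s$ and \eqref{eq:compare}.

The laws $\phi^\zeta_{s:t-1}$ and $\phi^{\eta_s}_{s:t-1}$ have the same $\psi$. They are bad with probabilities at most $2\Lambda^2\theta$ and $2\theta$. So their last marginals are within $5\Lambda^2\theta$. Integrating $M_tf$ gives the second claim.
\end{proof}

\subsection{The particle system}
Let $\GG_{-1}$ be the sure event. Let $\GG_t$ be the event that $\GG_{t-1}$ holds and
\[
e^{-1/(8L)}\le\hat\eta_t(h_{t,u})/\zeta_t(h_{t,u})\le e^{1/(8L)}\quad\text{for all }u\in[t,T].
\]

\begin{lemma}\label{lem:conc}
Consider a forward pass with any reference, or with none. On $\GG_{t-1}$,
\begin{equation}\label{eq:good}
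\tfrac12\le\zeta_t(h_{t,u})\le2\quad(t-1\le u\le T),\qquad\tfrac14\le\prod_{r=s}^{t-1}\hat z_r\le4\quad(0\le t-s\le L).
\end{equation}
Moreover, $\PP(\GG_T^c)\le2(T+1)^2\theta$.
\end{lemma}
\begin{proof}
For any $f\ge0$,
\begin{equation}\label{eq:step}
\hat z_r\,\zeta_{r+1}(f)=\hat\eta_r(Q_rf).
\end{equation}
So on $\GG_{t-1}$, for $0\le t-s\le L$ and $u\ge t-1$,
\begin{equation}\label{eq:prod}
\zeta_t(h_{t,u})\prod_{r=s}^{t-1}\hat z_r\ \in\ [e^{-1/8},e^{1/8}]\cdot\zeta_s(h_{s,u}).
\end{equation}
Take $s=\max(t-L,0)$ and divide by the case $u=t-1$. The ratio $\zeta_s(h_{s,u})/\zeta_s(h_{s,t-1})$ equals $1$ if $s=0$. Otherwise it lies in $[3/4,5/4]$ by Lemma~\ref{lem:forget}. This gives the first part of \eqref{eq:good}. The second part follows from \eqref{eq:prod} with $u=t-1$ and the first part at time $s$.

Now condition on the past, on $\GG_{t-1}$. The function $h_{t,u}$ takes values in $[0,2N_t/\Gamma]$ and has $\zeta_t$-mean at least $1/2$. Replacing the reference by a fresh particle changes $\hat\eta_t(h_{t,u})$ by at most $2/\Gamma$, which is at most $1/(32L)$ times this mean. By the Chernoff bound, the average over $N_t$ fresh particles has relative error above $1/(32L)$ with probability at most
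\[
2\exp\{-\Gamma/(12\cdot32^2L^2)\}\le2e^{-L}\le2\theta .
\]
A relative error of at most $1/(16L)$ is enough for $\GG_t$. Sum over $t$ and $u$.
\end{proof}

Let $\nu'_0$ be the law of the initial trajectory conditioned on $\GG_T$, an event of probability at least $1/2$. Let $\nu'_j=\nu'_0P^j$.

For $v\le T$, let $Z^{(v)}_{0:v}$ be an auxiliary backward pass, started at time $v$ with probabilities proportional to $h_{v,T}(\xi_v^i)$. Note that $Z^{(T)}$ is the actual backward pass. The next lemma is where the initialization is used.

\begin{lemma}\label{lem:warm}
Let the reference $X$ have law $\nu'_j$. Let $I=[a,b]$ be a window and let $b\le v\le T$. Each of $X$ and $Z^{(v)}$ is bad on $I$ with probability at most $\theta_j=16\Lambda^{6j+9}\theta$.
\end{lemma}
\begin{proof}
Write $\phi_I=\phi^{\eta_a}_{a:b}$. Call a law \emph{$A$-warm} if its marginal on $[0,b]$ is at most $A\,\varpi\otimes\phi_I$ for some probability measure $\varpi$ on $\prod_{t<a}K_t$. Such a law is bad on $I$ with probability at most $2A\theta$.

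Given the particles and its later steps, $Z^{(v)}$ chooses its index at time $b$ with probabilities proportional to $W_b^i\psi(\xi_b^i)$. Here $\psi$ is $m_{b+1}(\cdot,z)$ for some $z\in K_{b+1}$, or $M_{b+1}h_{b+1,T}$. In both cases $\psi$ varies by at most a factor $\Lambda$ on $K_b$. So the probabilities are at most $\Lambda W_b^i$. The same argument applies at time $a-1$, if $a\geq1$. Therefore
\begin{equation}\label{eq:cut}
\PP(Z^{(v)}_{0:b}\in\dd z\mid X=x)\le\Lambda^2\int S(x_{0:a-1};\dd\zeta,\dd z_{0:a-1})\,P_I^\zeta(x_I,\dd z_I).
\end{equation}
Here $S$ is the joint law of $\zeta_a$ and of a backward pass started at time $a-1$ with probabilities $W_{a-1}^i$. The kernel $P_I^\zeta$ is the sampler for the model on $I$ with initial density $\zeta$. It leaves $\phi^\zeta_{a:b}$ invariant, so \eqref{eq:compare} gives $\phi_IP_I^\zeta\le\Lambda^4\phi_I$ for every predictor $\zeta$. Since $S$ does not depend on $x_I$, it follows that $Z^{(v)}$ is $\Lambda^6A$-warm if $X$ is $A$-warm.

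For the initial pass, make the same two replacements at times $b$ and $a-1$, and use $\one_{\GG_T}\le4\prod_{t\in I}\hat z_t$. The factors $\hat z_t$ cancel those in \eqref{eq:bs}, written for the model on $I$. Each selected particle has conditional density $\zeta_t$, which cancels the factors $\zeta_t$. Given $\xi_{0:a-1}$, the law of the backward pass on $I$, weighted by $\prod_{t\in I}\hat z_t$, is thus $\zeta_a(h_{a,b})\phi^{\zeta_a}_{a:b}\le\Lambda\phi_I$. Dividing by $\PP(\GG_T)\ge1/2$ shows that $\nu'_0$ is $8\Lambda^3$-warm. Induction on $j$ completes the proof.
\end{proof}

\subsection{Contraction}
Fix $t$ and let $v=\min(t+L,T)$. For a predictor $\zeta$ at time $t$, let $\pi^\zeta$ be the marginal of $\phi^\zeta_{t:T}$ on $[t,v]$. It is the law of the model on $[t,v]$ with initial density $\zeta$ and with $G_v$ replaced by $h_{v,T}$. Let $\bar P^\zeta$ be the sampler for this model, so that $\pi^\zeta\bar P^\zeta=\pi^\zeta$. The next lemma adapts the minorization of \citet{LDM} and \citet{ALV}. It uses the doubly conditional filter of the latter.

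\begin{lemma}\label{lem:minor}
If $1/2\le\zeta(h_{t,u})\le2$ for all $u\in[t,T]$, then $\bar P^\zeta(x,\cdot)\ge(1-68L/\Gamma)\,\pi^\zeta$ for all $x\in\prod_{s=t}^vK_s$.
\end{lemma}
\begin{proof}
Put $\hat Z_r=\prod_{s=t}^{r-1}\hat z_s$ and $\hat Z=\hat Z_v\,\hat\eta_v(h_{v,T})$. In \eqref{eq:bs}, keep only the $\prod_s(N_s-1)$ index sequences that avoid the reference. Integrating over the positions $z$ of the selected particles gives
\[
\bar P^\zeta(x,\dd z)\ge\prod_{s=t}^v(1-1/N_s)\ \zeta(h_{t,T})\,\pi^\zeta(\dd z)\ \PE_{x,z}[1/\hat Z].
\]
Here $\PE_{x,z}$ refers to the forward pass with two particles fixed at $x_s$ and $z_s$, and $N_s-2$ fresh ones. Let $U_r(u)=\PE_{x,z}[\hat Z_r\,\zeta_r(h_{r,u})]$ for $u\ge r-1$. By \eqref{eq:step} and the bound on $h_{r,u}$,
\[
U_{r+1}(u)\le U_r(u)+(4/\Gamma)\,U_r(r-1),\qquad u\ge r.
\]
There are at most $2L$ steps, so all $U_r(u)$ are at most $2e^{8L/\Gamma}\le4$. Hence $\PE_{x,z}\hat Z=U_{v+1}(T)\le\zeta(h_{t,T})+32L/\Gamma$. By Jensen's inequality, $\zeta(h_{t,T})\PE_{x,z}[1/\hat Z]\ge1-64L/\Gamma$. Finally, $\prod_s(1-1/N_s)\ge1-4L/\Gamma$.
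\end{proof}

Under $\pi$ the path is a Markov chain with transitions $\Pi_t(x,\dd x')\propto m_t(x,x')h_{t,T}(x')\lambda(\dd x')$, where $\Pi_0$ is the initial law. For a law $\nu$ on $\prod_tK_t$, with marginals $\nu_{0:t}$, define
\[
d_t(\nu)=\|\nu_{0:t}-\nu_{0:t-1}\otimes\Pi_t\|,\qquad d(\nu)=\max_td_t(\nu).
\]
Let $\nu^{[a]}$ be the law that follows $\nu$ on $[0,a-1]$ and then $\Pi_a,\dots,\Pi_T$. In particular, $\nu^{[0]}=\pi$. By telescoping,
\begin{equation}\label{eq:tele}
\|\nu_{0:b}-\nu^{[a]}_{0:b}\|\le(b-a+1)\,d(\nu).
\end{equation}

\begin{lemma}\label{lem:contr}
For all $j\ge0$, $\ d(\nu'_{j+1})\le(1632L^2/\Gamma)\,d(\nu'_j)+8\theta_j+8(T+1)^2\theta$.
\end{lemma}
\begin{proof}
Let $X\sim\nu=\nu'_j$. Fix $t$, let $v=\min(t+L,T)$, and write $\xi_<=\xi_{0:t-1}$.

\emph{Step 1.} Define a law $\bar\nu$ on $[0,t]$ as follows. Generate $\xi_<$ from the reference $X$, draw $x_t$ from the first marginal $\pi_t^{\zeta_t}$ of $\pi^{\zeta_t}$, and complete the path by backward sampling from $x_t$. Given $\xi_<$, this path has a law proportional to
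\[
\prod_{s<t}m_s(x_{s-1},x_s)\hat\lambda_s(\dd x_s)\cdot m_t(x_{t-1},x_t)h_{t,T}(x_t)\lambda(\dd x_t).
\]
So $d_t(\bar\nu)=0$. The output $Z_{0:t-1}$ is obtained from $(\xi_<,Z_t)$ by the same backward sampling. Since $d_t$ is $2$-Lipschitz in total variation,
\begin{equation}\label{eq:s1}
d_t(\nu P)\le2\,\PE\big\|\PP(Z_t\in\cdot\mid\xi_<)-\pi_t^{\zeta_t}\big\|.
\end{equation}

\emph{Step 2.} We replace $Z_t$ by $Z_t^{(v)}$ in \eqref{eq:s1}. If $v=T$ nothing changes. Otherwise, condition on all the particles. By \eqref{eq:bs}, the laws of $Z$ and $Z^{(v)}$ on the window $[t+1,v]$ have the form in Lemma~\ref{lem:swap}, with $\lambda_s=\hat\lambda_s$ and the same $\alpha$. Both paths then use the same step from time $t+1$ to time $t$. By Lemmas~\ref{lem:swap} and~\ref{lem:warm}, the replacement changes the expectation in \eqref{eq:s1} by at most $2\theta_j+\theta$.

\emph{Step 3.} Given $X$ and $\xi_<$, the law of $Z^{(v)}_{t:v}$ is $\bar P^{\zeta_t}(X_{t:v},\cdot)$. On $\GG_{t-1}$, Lemma~\ref{lem:minor} applies, so $\bar P^{\zeta_t}$ contracts the distance to $\pi^{\zeta_t}$ by a factor $68L/\Gamma$. Hence
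\begin{equation}\label{eq:s3}
d_t(\nu P)\le2\Big\{\frac{68L}{\Gamma}\Psi(\nu)+2\theta_j+\theta+\PP(\GG_T^c)\Big\},\qquad
\Psi(\nu)=\PE\big\|\PP(X_{t:v}\in\cdot\mid\xi_<)-\pi^{\zeta_t}\big\|.
\end{equation}

\emph{Step 4.} The quantity $\Psi(\nu)$ is the distance between two joint laws of $\xi_<$ and a path on $[t,v]$. Each is the image of $\nu_{0:v}$ under a Markov kernel. So $\Psi$ is a $2$-Lipschitz function of $\nu_{0:v}$. Let $a=\max(t-L,0)$ and $\Delta=\|\nu_{0:v}-\nu^{[a]}_{0:v}\|$. By \eqref{eq:tele}, $\Delta\le3L\,d(\nu)$, and we have $\Psi(\nu)\le\Psi(\nu^{[a]})+2\Delta$.

If $a=0$, then $\Psi(\nu^{[a]})=0$ by Lemma~\ref{lem:gibbs}. Suppose that $a\ge1$. Let the reference have law $\nu^{[a]}$, and condition on $X_{0:a-1}$ and $\xi_<$. By Lemma~\ref{lem:gibbs}, the law of $X$ on the window $[a,t-1]$ has the form in Lemma~\ref{lem:swap}, with $\lambda_s=\hat\lambda_s$ and $\psi=M_th_{t,T}$. After time $t-1$, $X$ moves by $\Pi_t,\dots,\Pi_v$. The law of $Z^{(t-1)}$ on this window has the same $\lambda_s$ and $\psi$. Moving on from $Z^{(t-1)}_{t-1}$ by $\Pi_t,\dots,\Pi_v$ produces exactly $\pi^{\zeta_t}$.

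By Lemma~\ref{lem:swap} and convexity of the distance, $\Psi(\nu^{[a]})$ is therefore at most $\theta$ plus the probabilities that $X$ and $Z^{(t-1)}$ are bad on $[a,t-1]$. Each probability changes by at most $\Delta$ when $\nu^{[a]}$ is replaced by $\nu$. Lemma~\ref{lem:warm} now gives
\[
\Psi(\nu)\le4\Delta+2\theta_j+\theta\le12L\,d(\nu)+2\theta_j+\theta .
\]
Insert this in \eqref{eq:s3}, and use $68L/\Gamma\le1$ and Lemma~\ref{lem:conc}.
\end{proof}

\subsection{Removing the truncation}
Run the initial pass, numbered $0$, followed by iterations $1,\dots,k$, without conditioning. Let $\EE_j$ be the event that $\GG_T$ holds in passes $0,\dots,j$, with $\EE_{-1}$ the sure event. A superscript $j$ refers to pass $j$. Define
\[
\mu_t^j(f)=\PE\big[\zeta_t^{j}(f);\ \EE_{j-1}\cap\GG^{j}_{t-1}\big].
\]

\begin{lemma}\label{lem:first}
For bounded $f\ge0$, $\ \mu_t^j(f)\le8(1+16L)^j\big(\eta_t(f)+5\Lambda^2\theta n^j\|f\|_\infty\big)$.
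\end{lemma}
\begin{proof}
Condition on the passes before $j$, on the event $\EE_{j-1}$, and let $X$ be the reference of pass $j$. Put $s=\max(t-L,0)$, $\hat Z_r=\prod_{i=s}^{r-1}\hat z_i$ and
$F_r=\PE[\hat Z_r\,\zeta_r(Q_{r,t}f);\ \GG_{r-1}]$ for $s\le r\le t$.
By \eqref{eq:step} and \eqref{eq:good},
\[
F_{r+1}\le F_r+4N_r^{-1}Q_{r,t}f(X_r),
\]
where the last term is absent if $j=0$. By Lemma~\ref{lem:forget} and \eqref{eq:good}, $F_s\le2\eta_t(f)+10\Lambda^2\theta\|f\|_\infty$; if $s=0$, simply $F_s=\eta_t(f)$. Also $\hat Z_t\ge1/4$ on $\GG_{t-1}$.

The point $X_r$ was a fresh particle at time $r$ in some pass $i<j$. So $\PE[f'(X_r);\EE_{j-1}]\le N_r\sum_{i<j}\mu_r^i(f')$ for every $f'\ge0$. Altogether,
\[
\mu_t^j(f)\le8\eta_t(f)+40\Lambda^2\theta\|f\|_\infty+16\sum_{r=s}^{t-1}\sum_{i<j}\mu_r^i(Q_{r,t}f).
\]
We have $\eta_r(Q_{r,t}f)=\eta_t(f)$ and $Q_{r,t}f\le h_{r,t-1}\|f\|_\infty\le n\|f\|_\infty$. The claim follows by induction on $j$.
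\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We restore the tildes. Since $1632L^2/\Gamma\le1/2$, Lemma~\ref{lem:contr} and \eqref{eq:tele} give
\[
\|\nu'_k-\tilde\pi\|\le(T+1)\big\{(1632L^2/\Gamma)^k+16\theta_k+16(T+1)^2\theta\big\}.
\]
Run the original and the truncated samplers with the same random numbers. They agree as long as every fresh particle lies in the set $K_t$ for its time. By Lemma~\ref{lem:first} and \eqref{eq:trunc}, the probability that $\EE_k$ holds and some fresh particle falls outside is at most
\[
\sum_{j\le k}\sum_{t\le T}N_t\,\mu_t^j(K_t^c)\le(17L)^{k+1}\big(2\delta+5\Lambda^2\theta n^{k+1}\big).
\]
By Lemma~\ref{lem:conc}, $\PP(\EE_k^c)\le2(k+1)(T+1)^2\theta$. The conditioning in $\nu'_0$ changes the law by at most $2(T+1)^2\theta$, and $\|\tilde\pi-\pi\|\le\delta$. Add these bounds, and use $n\ge\max(2(T+1),17L)$ to collect the terms in $\theta$.
\end{proof}

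\section{Proof of Theorem~\ref{thm:hmm} and its consequences}\label{sec:p2}
Probabilities now refer to the hidden Markov model. Implied constants depend only on the assumptions and on $r$.

\begin{proof}[Proof of Theorem~\ref{thm:hmm}]
Let $\rho'=(1+\rho)/2$, and choose $A>0$ with $(1+b_0/A)^{16}\le1/\rho'$. Let $C=\{V\le v_0\}$, with $v_0$ so large that $\rho v+b_0+A\le\rho'(v+A)$ for $v>v_0$. Then
\[
M(V+A)\le(1+b_0/A)\,(\rho')^{\one_{C^c}}(V+A).
\]
Let $J$ be the number of times in a window at which $X_t\notin C$. Iterating the inequality, and using $\sup_t\PE V(X_t)<\infty$, gives $\PE[(\rho')^{-J}]=O((1+b_0/A)^L)$. Hence $\PP(J>L/8)=O((\rho')^{L/16})$. This probability is the expectation of $\phi_u(\text{bad on }I)$.

Take $L=\lceil\ell^{2p+2}\rceil$ and $\theta=e^{-c_1L}$, with $c_1>0$ small. By Markov's inequality and a union bound over $(u,I)$, \ref{D1} holds except with probability $O(T^2e^{-c_1L})$. The constant $\kappa$ is provided by \ref{A2}.

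Let $K=\{V\le e^{\ell^2}\}$ and $K_t=K\cap\{H_t\le N_t/\Gamma\}$. By \ref{A2}, we may take $\ln\Lambda=O(\ell^{2p})$. Put
\[
\delta_V=\sum_{t\le u\le T}\phi_{u,t}(K^c)+T^r\sum_{t\le T}\eta_t(K^c).
\]
Then $\PE\delta_V=O(T^{r+2}e^{-\ell^2})$. So $\delta_V\le e^{-\ell^2/2}$ except with probability $O(T^{r+2}e^{-\ell^2/2})$. Neither exceptional event depends on the allocation, $\Gamma$ or $k$. On $\{H_t>N_t/\Gamma\}$ we have $H_t+N_t\le2\Gamma H_t$. Thus \ref{D2} holds with $\delta=2\Gamma D+\delta_V$.

For large $T$ and $\Gamma\ge\ell^q$, we have $\Gamma\ge cL^3$, $cL^2/\Gamma\le\Gamma^{-1/3}$ and $2cL\le\ell^q$. For $k\le\ell$ and $n\le T^r$, we have $(cL)^{k+1}=e^{O(\ell\ln\ell)}$ and $(\Lambda n)^{c(k+1)}=e^{O(\ell^{2p+1})}$. So the terms of \eqref{eq:det} in $\delta_V$ and $\theta$ sum to at most $T^{-r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
We use the martingale of \citet[Section~7]{LDM}. Write $p(\cdot\mid\cdot)$ for conditional densities of the observations, and $\bar g(y)=\sup_xg(x,y)$. Then $h_{t,t}\le\bar g(Y_t)/p(Y_t\mid Y_{0:t-1})$. For $u>t$, $h_{t,u}\le\sigma_+R_u$, where
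\[
R_u=\frac{\bar g(Y_t)\int p(Y_{t+1:u}\mid X_{t+1}=x)\lambda(\dd x)}{p(Y_{t:u}\mid Y_{0:t-1})}.
\]
Let $E_t$ be the event that $Y_t$ and, if $t<T$, $Y_{t+1}$ lie in $S_T$. By \ref{A3}, the bound on $h_{t,t}$ has expectation $O(\ell^s)$ on $E_t$. The process $(R_u\one_{E_t})_{u>t}$ is a nonnegative martingale with mean $O(\ell^{2s})$. By Doob's inequality, $\PP(B_t>b,\,E_t)=O(\ell^{2s})/b$.

Consequently $\PE[\min(B_t,T^2);E_t]=O(\ell^{2s+1})$. With probability tending to one, all $E_t$ hold and all $B_t\le T^2$. So $\sum_tB_t=O_\PP(T\ell^{2s+1})$. Apply \eqref{eq:hmm} with $\Gamma=\ell^q$, $D=0$ and $r+2$ in place of $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Given $Y_{0:t-1}$, draw $x$ from $\eta_t$, independently of the later observations. Then
\[
h_{t,u}(x)=p(Y_{t:u}\mid X_t=x)/p(Y_{t:u}\mid Y_{0:t-1})
\]
is a martingale in $u$. By Doob's inequality, $\PE\,\eta_t(H_t^{1+\alpha})$ is uniformly bounded. So $\PE D=O(T(\Gamma/N_0)^\alpha)$. Take $\Gamma=T^\gamma$ with $\gamma=\alpha\varepsilon/(2+2\alpha)$. Then $\Gamma\,\PE D=O(T^{-\alpha\varepsilon/2})$, and \eqref{eq:hmm} with $k=\lceil4/\gamma\rceil$ gives the claim.
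\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compute}]
Work on the event used in the proof of Theorem~\ref{thm:hmm}, with the same $L$ and $K$. Let $h^K_{t,u}$ be the weights of the model truncated to $K$ at every time. Put
\[
B_t^K=\max_{t\le u\le\min(t+L,T)}\sup_xh^K_{t,u}(x).
\]
By \eqref{eq:trunc}, $B_t^K\le2B_t$. Let $f_{t,u}(x)$ be the likelihood of $Y_{t:u}$ given $X_t=x$, with all states restricted to $K$. Then $h^K_{t,u}=f_{t,u}/\eta_t^K(f_{t,u})$.

If $t\le L$, then $\eta_t^K(f_{t,u})=\mu(f_{0,u})/\mu(f_{0,t-1})$, with $f_{0,-1}=1$. If $t>L$, it agrees up to a factor $2$ with $\zeta(f_{t-L,u})/\zeta(f_{t-L,t-1})$, where $\zeta=m(0,\cdot)$. This follows from Lemma~\ref{lem:forget}, whose proof does not use the bound on $h_{t,u}$. So each $h^K_{t,u}$ in the maximum is determined, up to a factor $2$, by three integrals over at most $2L+1$ states.

Partition $K$ into $\ell^{O(1)}$ intervals so that $\ln m$ and $\ln\mu$ oscillate by at most $1/L$ on each cell. Replacing $m$ and $\mu$ by constants on the cells changes each integral by a bounded factor. It also turns the integral into a product of matrices of size $\ell^{O(1)}$. So in $\ell^{O(1)}$ operations we can compute $b_t'$ with $2B_t^K\le b_t'=O(B_t^K)$. The bound on the cost follows.

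It remains to bound $D$ for $\Gamma=\ell^q$. Write $u'=\min(u,t+L)$. Since $h^K_{t,u'}\le b_t'/2$,
\[
H_t\one\{H_t>b_t'\}\le2\sum_{u=t}^T|h_{t,u}-h^K_{t,u'}|.
\]
By Lemma~\ref{lem:swap}, $\eta_t(|h_{t,u}-h_{t,u'}|)\le6\theta$. Next, $h^K_{t,u'}=(p_{t-1}/p_{u'})\bar h$, where $0\le\bar h\le h_{t,u'}$, and $p_{t-1}$, $p_{u'}$ and $\eta_t(\bar h)$ all lie in $[1-\delta_V,1]$. So $\eta_t(|h_{t,u'}-h^K_{t,u'}|)\le3\delta_V$. Hence $D\le e^{-\ell^2/3}$ for large $T$, and the term in $D$ in \eqref{eq:hmm} is smaller than any power of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:p3}
Put $y_t=\ln(Y_t^2/\beta^2)=X_t+\ln U_t^2$. In this section we scale the potentials as
\[
G_t(x)=\exp\{-(x-y_t)/2-e^{y_t-x}/2\}\le1 .
\]
A fresh particle at time $t\geq1$ is generated by choosing a parent with probabilities $W_{t-1}^i$, multiplying it by $a$ and adding an independent $N(0,\sigma^2)$ variable. All inequalities below hold for large $T$.

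\begin{proof}[Proof of (i)]
Let $J=\lceil\ln R/\ln(1/a)\rceil=O(\ln\ell)$, and cut time into blocks of $J+2$ consecutive times. Call a block \emph{regular} if $|y_t|\le\frac12\ln R$ and $N_t\le\ell^{A+1}$ throughout it. We have $\PP(|y_t|>\frac12\ln R)=O(R^{-1/4})$, and at most $T/\ell$ times have $N_t>\ell^{A+1}$. So, with probability tending to one, only $o(T/J)$ blocks are irregular, whatever the allocation. Also with probability tending to one, $-5\ell\le y_t\le R$ for all $t$. Fix such observations.

\emph{The backward pass does not leave the reference.} Let $a'=(1+a)/2$. Let $\mathcal A$ be the event that all fresh particles in the $k$ iterations lie in $[-a'R,a'R]$. While all earlier particles lie in $[-R,R]$, a fresh particle violates this with probability $e^{-\Omega(R^2)}$. There are at most $T^3$ of them and $R^2=\ell^{4/3}$, so $\PP(\mathcal A)\to1$.

On $\mathcal A$, suppose that the reference equals $R$ at times $t$ and $t+1$, and that $Z_{t+1}=R$. Then $Z_t$ is a fresh particle with probability at most
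\begin{equation}\label{eq:stick}
\frac{n}{G_t(R)}\exp\Big\{-\frac{(1-aa')^2-(1-a)^2}{2\sigma^2}R^2\Big\}=e^{-\Omega(R^2)},
\end{equation}
because $G_t(R)\ge e^{-R-3\ell}$.

\emph{The backward pass soon finds the reference.} Consider a regular block on which the reference equals $R$, and label its times $0,\dots,J+1$. Suppose that all particles at time $0$ lie in $[-R,R]$. Let $r_s=a^sR+\ell^{1/4}/(1-a)$, so that $r_s=ar_{s-1}+\ell^{1/4}$. Let $z_0=R$, and let $z_s$ be the first fresh particle at time $s\geq1$. Let $E$ be the event that
\begin{itemize}
\item all fresh particles at time $s$ lie in $[-r_s,r_s]$, for $1\le s\le J+1$, and
\item $|z_s-a^sR|\le1$, for $1\le s\le J$.
\end{itemize}
On a regular block, $G_s(z)\ge e^{-R}$ for $z\in[-1,R]$, and $G_s(R)/G_s(z)\le e^{-(1-a)R/4}$ for $z\in[-1,aR+1]$.

Suppose that the conditions hold up to time $s-1$. If $s\ge2$, the reference has normalized weight at most $e^{-(1-a)R/4}$ at time $s-1$. So, for every $s\geq1$, a fresh particle leaves $[-r_s,r_s]$ with probability at most $e^{-(1-a)R/4}+e^{-\Omega(\sqrt\ell)}=o(\ell^{-A-1})$. The particle $z_s$ takes $z_{s-1}$ as its parent with probability at least $e^{-R}\ell^{-A-1}$. It then lands within distance $1$ of $a^sR$ with probability bounded below. Hence $E$ has conditional probability at least $e^{-2R(J+1)}$.

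On $E$, the fresh particles at time $J+1$ are $O(\ell^{1/4})$, and $|z_J|\le2$. From any of them, the backward pass moves to $z_J$ with probability at least $e^{-R-O(\sqrt\ell)}\ell^{-A-1}\ge e^{-2R}$. It moves from $z_s$ to $z_{s-1}$ with probability at least $e^{-2R}$ too, since $|z_s-az_{s-1}|\le2$. So on $E$, wherever it enters the block, it visits the reference there with probability at least $e^{-2R(J+1)}$.

Let $\epsilon=e^{-4R(J+1)}$ and $w=\lceil3\ell/\epsilon\rceil$. Take $w$ regular blocks on which the reference equals $R$. Given the particles, the backward pass avoids the reference in all of them with probability at most $\prod(1-e^{-2R(J+1)}\one_E)$, the product being over the blocks. Now take expectations, conditioning block by block forward in time. The probability that $\mathcal A$ holds and the reference is avoided is at most $(1-\epsilon)^w\le T^{-3}$.

\emph{Conclusion.} Consider the longest initial interval on which the current trajectory equals $R$. Apply the last bound to its last $w$ regular blocks, and \eqref{eq:stick} to all its times. With probability $1-o(1)$, the interval loses at most $w$ regular blocks in each of the $k$ iterations. Since $w=\exp\{O(\ell^{2/3}\ln\ell)\}$, we have $kw=o(T/J)$. So the interval still has length $(1-o(1))T$ at the end.
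\end{proof}

\begin{proof}[Proof of (ii)]
Let $\varsigma=\sigma/\sqrt{1-a^2}$, and let $t_*$ maximize $y_t$. It is a function of the observations. By \citet{Ber}, $\max_tX_t=(1+o_\PP(1))\varsigma\sqrt{2\ell}$. The $U_t$ are independent of the states, so $y_{t_*}\ge\max_tX_t-O_\PP(1)$. Also $\max_tU_t^2\le3\ell$ with probability tending to one. Hence, for every $\varepsilon'>0$,
\begin{equation}\label{eq:high}
\pi\big(x_{t_*}\ge(1-\varepsilon')\varsigma\sqrt{2\ell}\big)\to1\quad\text{in probability.}
\end{equation}

Let $\bar\xi_t$ be the largest particle at time $t$ in the $k+1$ forward passes. Every particle was fresh in some pass. So $\bar\xi_0\le\varsigma\bar W_0$ and $\bar\xi_t\le a\bar\xi_{t-1}+\sigma\bar W_t$, where each $\bar W_t$ is a maximum of $(k+1)N$ standard normal variables that are independent of the observations. Since $\varsigma\le\sigma/(1-a)$, it follows that $\bar\xi_{t_*}$ is at most a linear combination of the $\bar W_t$ with nonnegative coefficients summing to at most $\sigma/(1-a)$. Each $\bar W_t$ has mean in $[0,\sqrt{2(\chi-\varepsilon)\ell}]$ and variance at most $1$. Therefore
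\[
\bar\xi_{t_*}\le\frac{\sigma}{1-a}\sqrt{2(\chi-\varepsilon)\ell}+O_\PP(1)=\sqrt{1-\varepsilon/\chi}\ \varsigma\sqrt{2\ell}+O_\PP(1).
\]
The output at time $t_*$ is one of these particles. Comparison with \eqref{eq:high} for small $\varepsilon'$ completes the proof.
\end{proof}

\end{document}
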